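\documentclass[12pt,reqno]{amsart}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HH}{{\mathbb H}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\ddd}{{\rm d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{remarks}[lemma]{Remarks}
\newtheorem{example}[lemma]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Lagrangian immersions of hyperbolic manifolds]
{Lagrangian immersions of hyperbolic manifolds and growth of the
mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
No complete hyperbolic $n$-manifold other than possibly $\HH^n$ has a
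Lagrangian isometric immersion into $\C^n$. There is a similar obstruction
for a single end. On $\HH^n$, an isometric immersion which is Lagrangian or
has flat normal bundle must have mean curvature whose integral grows with
exponent at least one along almost every geodesic ray. The Hausdorff
dimension of the exceptional rays is estimated. Whether such immersions of
$\HH^n$ exist is not decided.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

\noindent
Let $(M,g)$ be a connected Riemannian manifold of dimension $n\geq 2$. We call
it {\it hyperbolic} if its sectional curvature is $-1$. Hilbert \cite{Hi}
showed that a hyperbolic surface in $\R^3$ is never complete.
Brander \cite{Br} placed this theorem in a family of problems attached to
reflective submanifolds of symmetric spaces. He found that in the noncompact
case just two kinds of them have local solutions:

\begin{list}{}{}
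\item[(N)] isometric immersions of $M$ with flat normal bundle into a real
space form of any dimension and of curvature $c>-1$;
\item[(L)] Lagrangian isometric immersions of $M$ into a complex space form of
complex dimension $n$ and holomorphic sectional curvature $4c$, where $c>-1$.
\end{list}

\noindent
In both cases he asked whether $M$ can be complete.

Problem (N) has a long history. It includes all isometric immersions into
$\R^{2n-1}$, for which Moore \cite{Mo1} conjectured a negative answer.
(A proof in this codimension is announced in \cite{Mo2}; we do not use it.)
After work of Xavier \cite{Xa} and Pedit \cite{Pe}, Nikolayevsky \cite{Ni}
proved that a complete $M$ in (N) is simply connected.
Bolotov \cite{Bo} showed that its mean curvature is unbounded.
Dajczer, Onti and Vlachos \cite{DOV} showed that the maximum of its second
fundamental form on a ball of radius $r$ grows at least like $e^{kr}$ for some
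$k>0$. The condition on the normal bundle matters here, since Guimar\~aes
\cite{Gu} has immersed $\HH^n$ in $\R^{2n}$ with bounded second fundamental
form.

For problem (L) there is a local theory \cite{To}\cite{Br}, and the analogous
question for spheres is answered in \cite{Br}. We know of no earlier
restriction on complete noncompact solutions.

This paper gives a partial answer. Theorem \ref{t4.1} settles (L), in the
negative, for every complete hyperbolic manifold except $\HH^n$.
Theorem \ref{t4.2} excludes, for both (L) and (N), even a single end whose
compact cross section has a fundamental group that is not virtually abelian.
Neither result needs a hypothesis on the second fundamental form.

{\it For $M=\HH^n$ we fall short of a full answer to either question.}
What we prove there is theorem \ref{t4.3}: no immersion of type (L) or (N)
exists if the average of the length of the mean curvature vector over the sphere
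of radius $r$ is $o(e^r)$. Moreover, the rays along which this length has
integral $O(e^{\kappa r})$ form a set of Hausdorff dimension at most
$(n-1)\kappa$. For (N) this strengthens \cite{Bo} and \cite{DOV}. The exponent
is $1$, the constants are universal, and the growth occurs in almost every
direction.

All three theorems rest on a flat metric $\hat g\geq g$. For (N) it goes back
to Cartan and Moore \cite{Mo1}. For (L) a flat metric is obtained in \cite{Br}
by loop group methods. In chapter \ref{s2} we construct it directly, with the
two-sided estimate which we need. Adjoining a unit to the tangent bundle turns
the shape operators into a commuting family with a cyclic vector, and the
eigenvalues of this family are closed $1$-forms.

Chapter \ref{s3} is intrinsic and compares a hyperbolic metric with a larger
flat one. The theorems are deduced in chapter \ref{s4}. Chapter \ref{s5}
treats Lagrangian surfaces of variable negative curvature and gives an example
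on horoballs. Manifolds and maps are $C^\infty$ throughout.

\section{Commuting Higgs fields and a flat metric}\label{s2}

\noindent
Fix an immersion of type (L) or (N). Let $\alpha$ be its second fundamental
form, $h:=\tr\alpha$ its unnormalized mean curvature vector, and $\nabla$ the
Levi--Civita connection of $g=\langle\ ,\ \rangle$. Put
\begin{equation}\label{2.1}
\mu:=\sqrt{1+c},\qquad \Lambda:=n+1+\frac{|h|}{\mu}.
\end{equation}
Completeness plays no role in this chapter.

\begin{theorem}\label{t2.1}
There is a flat Riemannian metric $\hat g$ on $M$ with
\begin{equation}\label{2.2}
g\leq \hat g\leq \Lambda^2 g.
\end{equation}
\end{theorem}

The proof is given after two lemmas. The first is the argument which produces
canonical coordinates on a semisimple Frobenius manifold, cf.
\cite[Lecture 3]{Du}.

\begin{lemma}\label{t2.2}
Let $E$ and $E'$ be Euclidean vector bundles with metric connections. Let $B$
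be a $1$-form with values in $E\otimes E'$ such that $\ddd^\nabla B=0$.
Suppose that $B=\sum_a\omega_a\,\psi_a\otimes\psi'_a$, where $(\psi_a)$ and
$(\psi'_a)$ are orthonormal families of sections. Then each $1$-form
$\omega_a$ is closed.
\end{lemma}

{\it Proof.}
We have
\[
0=\sum_a\ddd\omega_a\,\psi_a\otimes\psi'_a
-\sum_a\omega_a\wedge(\nabla\psi_a\otimes\psi'_a+\psi_a\otimes\nabla\psi'_a).
\]
Take the scalar product with $\psi_b\otimes\psi'_b$. The terms with $a\neq b$
vanish by orthogonality. Since $\langle\nabla\psi_b,\psi_b\rangle=0$ and
$\langle\nabla\psi'_b,\psi'_b\rangle=0$, only $\ddd\omega_b$ is left.
\hfill $\qed$

\bigskip
In the case (L) the complex structure $J$ is a parallel isometry from the
tangent bundle to the normal bundle. Define $C$ by $\alpha(X,Y)=\mu JC_XY$.
The cubic form $\langle C_XY,Z\rangle$ is symmetric. On tangent vectors of $M$
the ambient curvature tensor is
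$c(\langle Y,Z\rangle X-\langle X,Z\rangle Y)$. So the equations of Codazzi
and Gau{\ss} read
\begin{align}
(\nabla_XC)_Y&=(\nabla_YC)_X,\label{2.3}\\
[C_X,C_Y]Z&=\langle X,Z\rangle Y-\langle Y,Z\rangle X.\label{2.4}
\end{align}

\begin{definition}\label{t2.3}
In the case (L), let $E:=TM\oplus\R e$ be the orthogonal sum of $TM$ and a
trivial line bundle with parallel unit section $e$. For $X\in TM$ define an
endomorphism $L_X$ of the fiber of $E$ by
\begin{equation}\label{2.5}
L_Xe:=X,\qquad L_XY:=C_XY+\langle X,Y\rangle e\quad\mbox{for }Y\in TM.
\end{equation}
\end{definition}

\begin{lemma}\label{t2.4}
(a) The $L_X$ are symmetric and commute, and $\ddd^\nabla L=0$.

(b) Their joint eigenspaces are lines. The eigenvalues are locally $n+1$
closed $1$-forms $\omega_0,...,\omega_n$, pairwise different at each point.

(c) There are functions $p_0,...,p_n>0$ with
\begin{equation}\label{2.6}
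\sum_ap_a=1,\qquad \sum_ap_a\omega_a=0,\qquad \sum_ap_a\omega_a^2=g.
\end{equation}
\end{lemma}

{\it Proof.}
(a) Symmetry is clear from \eqref{2.5}, and so is $L_XL_Ye=L_YL_Xe$.
For $Z\in TM$,
\[
L_XL_YZ=C_XC_YZ+\langle Y,Z\rangle X+\langle X,C_YZ\rangle e.
\]
By \eqref{2.4} this is symmetric in $X$ and $Y$. Since $g$ and $e$ are
parallel, $(\nabla_XL)_Y$ annihilates $e$ and acts on $TM$ as $(\nabla_XC)_Y$.
Thus \eqref{2.3} gives $\ddd^\nabla L=0$.

(b) Each fiber of $E$ is the orthogonal sum of the joint eigenspaces.
The vector $e$ is cyclic, because $e$ and the vectors $L_Xe=X$ span the fiber.
If $\psi$ lies in a joint eigenspace and $\langle\psi,e\rangle=0$, then
$\langle\psi,X\rangle=\langle L_X\psi,e\rangle=0$ for all $X$, so $\psi=0$.
Hence every joint eigenspace is a line which is not orthogonal to $e$.

For generic $X$ the operator $L_X$ therefore has simple eigenvalues.
So locally there is a smooth orthonormal frame $\psi_0,...,\psi_n$ with
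$L=\sum_a\omega_a\,\psi_a\otimes\psi_a$, and lemma \ref{t2.2} applies.

(c) Put $p_a:=\langle e,\psi_a\rangle^2$. Evaluated on $X$, the three sums in
\eqref{2.6} are $|e|^2$, $\langle L_Xe,e\rangle$ and $|L_Xe|^2$.
\hfill $\qed$

\bigskip
{\it Proof of theorem \ref{t2.1}.}
{\bf Case (L).} Define
\begin{equation}\label{2.7}
\bar\omega:=\frac{1}{n+1}\sum_a\omega_a,\qquad
\hat g:=\sum_a(\omega_a-\bar\omega)^2.
\end{equation}
This does not depend on the numbering, so $\hat g$ is defined on all of $M$.
By \eqref{2.6},
\[
\hat g\geq\sum_ap_a(\omega_a-\bar\omega)^2=g+\bar\omega^2\geq g.
\]
Choose local primitives $x_a$ of the forms $\omega_a-\bar\omega$ with
$\sum_ax_a=0$. They give a map to an $n$-dimensional subspace of $\R^{n+1}$
which pulls the Euclidean metric back to $\hat g$. Hence $\hat g$ is flat.

Contracting \eqref{2.4} twice gives $|C|^2=|h|^2/\mu^2+n(n-1)$. Therefore
\[
\tr_g\hat g\leq\sum_a|\omega_a|^2=|L|^2=|C|^2+2n
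=\frac{|h|^2}{\mu^2}+n(n+1)\leq\Lambda^2.
\]

{\bf Case (N).} The shape operators commute. So at each point there are an
orthonormal basis $e_1,...,e_n$ and normal vectors $\eta_i$ with
$\alpha(e_i,e_j)=\delta_{ij}\eta_i$. The Gau{\ss} equation says
$\langle\eta_i,\eta_j\rangle=-\mu^2$ for $i\neq j$. In particular the $\eta_i$
are pairwise different, and the $e_i$ can locally be chosen smooth.

Let $E'$ be the sum of the normal bundle and a trivial line bundle.
Its sections $\xi_i:=(\eta_i/\mu,1)$ are pairwise orthogonal. Regard
$B:=(\alpha/\mu,g)$ as a $1$-form with values in $TM\otimes E'$.
Then $\ddd^\nabla B=0$ by the Codazzi equation, and
\[
B=\sum_i\omega_i\;e_i\otimes\frac{\xi_i}{|\xi_i|}
\qquad\mbox{with}\quad\omega_i:=|\xi_i|\,\langle e_i,\cdot\,\rangle.
\]
By lemma \ref{t2.2} the $\omega_i$ form a closed coframe. So
$\hat g:=\sum_i\omega_i^2$ is flat. It is independent of the signs and the
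numbering of the $e_i$. Finally $|\xi_i|\geq1$, and
\[
\tr_g\hat g=\sum_i|\xi_i|^2=\Big|\sum_i\xi_i\Big|^2
=\frac{|h|^2}{\mu^2}+n^2\leq\Lambda^2.
\]
This gives \eqref{2.2}.
\hfill $\qed$

\section{Hyperbolic metrics below a flat metric}\label{s3}

\noindent
In this chapter $\hat g$ is any flat metric on $\HH^n$ with $\hat g\geq g$.
It is complete because $g$ is. So after choosing a point $o\in\HH^n$ we have
an isometry
\begin{equation}\label{3.1}
x:(\HH^n,\hat g)\to\R^n,\qquad x(o)=0.
\end{equation}
Its inverse is a $1$-Lipschitz diffeomorphism onto $(\HH^n,g)$.

Let $S$ be the unit sphere in $T_o\HH^n$, $\sigma$ its volume, and $m$ its
rotation invariant probability measure. For $\theta\in S$ let $\gamma_\theta$
be the unit speed geodesic ray from $o$ in the direction $\theta$.
Distances and geodesics refer to $g$. For $r,\rho>0$ define
\begin{equation}\label{3.2}
S(r,\rho):=\{\theta\in S\ |\ \ |x(\gamma_\theta(r))|\leq\rho\}.
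\end{equation}
The arguments of \cite{Bo} and \cite{DOV} compare the volumes of balls in the
two metrics. We project Euclidean spheres to $S$ instead. This gains a factor
$\rho$ and keeps track of directions.

\begin{lemma}\label{t3.1}
(a) For all $r,\rho>0$,
\begin{equation}\label{3.3}
m(S(r,\rho))\leq\left(\frac{\rho}{\sinh r}\right)^{n-1}.
\end{equation}

(b) There is a constant $A$, depending only on $n$, such that for $r\geq3$ and
$\rho\geq1$ the set $S(r,\rho)$ is covered by at most $A\rho^{n-1}$ sets of
diameter at most $2/\sinh(r-2)$.

(c) Let $\phi$ be an isometry of $(\HH^n,g)$ such that $x\circ\phi-x$ is
constant. Then $\phi=\id$.
\end{lemma}

{\it Proof.}
Let $\pi:\HH^n-\{o\}\to S$ be the radial projection. At distance $s$ from $o$
its differential has norm $1/\sinh s$. Put
\[
T:=\{y\in\HH^n\ |\ \ |x(y)|=\rho,\ \dist(o,y)\geq r\}.
\]
The function $|x|$ is proper, so it tends to infinity along each ray.
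If $\theta\in S(r,\rho)$, the ray $\gamma_\theta$ therefore meets $T$.
This shows $S(r,\rho)\subset\pi(T)$.

(a) The hypersurface $\{|x|=\rho\}$ has volume $\sigma\rho^{n-1}$ with respect
to $\hat g$, and at most this volume with respect to $g$. By the area formula
the volume of $\pi(T)$ is at most $\sigma\rho^{n-1}(\sinh r)^{1-n}$.

(b) Cover the Euclidean sphere of radius $\rho$ by at most $A\rho^{n-1}$
Euclidean balls of radius $1$. Let $U$ be the preimage under $x$ of one of
them, and suppose that $U$ meets $T$. Any two points of $U$ are joined within
$U$ by a curve of $g$-length at most $2$. Hence $U$ has distance at least $r-2$
from $o$, and $\pi(U)$ has diameter at most $2/\sinh(r-2)$.
These sets $\pi(U)$ cover $\pi(T)$.

(c) The displacement $\dist(y,\phi(y))\leq|x(\phi(y))-x(y)|$ is bounded.
So $\phi$ fixes every point of the ideal boundary, and $\phi=\id$.
\hfill $\qed$

\section{Obstructions to completeness}\label{s4}

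\noindent
The first theorem is the Lagrangian counterpart of Nikolayevsky's result
\cite{Ni}. As in \cite{Xa}\cite{Pe}\cite{Ni}, one lets the deck group act on the
flat metric.

\begin{theorem}\label{t4.1}
Let $M$ be a complete hyperbolic manifold with an immersion of type (L).
Then $M$ is isometric to $\HH^n$. The group of isometries of $M$ which preserve
the tensor $C$ up to sign has at most $2\,(n+1)!$ elements.
\end{theorem}

{\it Proof.}
Lift $C$ to the universal cover $\HH^n$, and let $\Gamma$ be the group of
isometries $\phi$ of $\HH^n$ with $\phi^*C=\varepsilon(\phi)C$,
$\varepsilon(\phi)=\pm1$. The sign is well defined because $C\neq0$ by
\eqref{2.4}. It suffices to bound the order of $\Gamma$. Indeed, the deck group
of $M$ lies in $\Gamma$ and acts freely, while a finite group of isometries of
$\HH^n$ has a fixed point.

By lemma \ref{t2.4} (b) the eigenvalues of $L$ form an unramified covering of
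$\HH^n$. So they can be numbered globally, and the functions $x_a$ in the proof
of theorem \ref{t2.1} give the isometry \eqref{3.1}.

Replacing $C$ by $-C$ replaces $L_X$ by $-RL_XR$, where $R$ is the identity on
$TM$ and $Re=-e$. Hence each $\phi\in\Gamma$ satisfies
$\phi^*\omega_a=\varepsilon(\phi)\,\omega_{\tau(a)}$ for a permutation $\tau$
of $\{0,...,n\}$. If $\phi$ and $\phi'$ give the same sign and the same
permutation, then $\phi^{-1}\phi'$ fixes every $\omega_a$. So it changes $x$ by
a constant, and $\phi=\phi'$ by lemma \ref{t3.1} (c).
\hfill $\qed$

\bigskip
Since theorem \ref{t2.1} is local, it can also be applied to one end.
We use the following consequence of the classification of flat ends by
Eschenburg and Schroeder \cite{ES}: {\it if a complete Riemannian manifold is
flat outside a compact set, then each of its ends has arbitrarily small
connected neighborhoods with virtually abelian fundamental group.}

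\begin{theorem}\label{t4.2}
Let $\Sigma$ be a closed connected manifold. Let $g$ be a hyperbolic metric on
$\Sigma\times[0,\infty)$ for which this is a complete metric space.
If there is an immersion of type (L) or (N), then $\pi_1(\Sigma)$ is virtually
abelian.

In particular, let $(\Sigma,g_\Sigma)$ be a closed hyperbolic manifold.
Then for no $s_0$ does the funnel $\Sigma\times[s_0,\infty)$ with the metric
$\ddd s^2+\cosh^2\!s\;g_\Sigma$ admit such an immersion.
\end{theorem}

{\it Proof.}
The flat metric $\hat g\geq g$ is complete as well. Choose a metric on
$\Sigma\times\R$ which equals $\hat g$ on $\Sigma\times[1,\infty)$ and its
mirror image on $\Sigma\times(-\infty,-1]$. It is complete and flat outside a
compact set. So there are a connected open set $U$ with virtually abelian
fundamental group and a number $s$ such that
\[
\Sigma\times(s,\infty)\subset U\subset\Sigma\times\R.
\]
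The composite inclusion is a homotopy equivalence. Hence $\pi_1(\Sigma)$
embeds into $\pi_1(U)$.
\hfill $\qed$

\bigskip
We turn to the simply connected case. With the notations of chapter \ref{s3}
and \eqref{2.1}, put
\begin{equation}\label{4.1}
\ell(r,\theta):=\int_0^r\Lambda(\gamma_\theta(s))\,\ddd s
=(n+1)r+\frac{1}{\mu}\int_0^r|h(\gamma_\theta(s))|\,\ddd s.
\end{equation}

\begin{theorem}\label{t4.3}
Suppose that $\HH^n$ has an immersion of type (L) or (N). Then the following
holds for every base point $o$.

(a) For all $r>0$ and $\delta>0$,
\begin{equation}\label{4.2}
m\big(\{\theta\in S\ |\ \ell(r,\theta)\leq\delta\sinh r\}\big)\leq\delta^{n-1}.
\end{equation}

(b) The averages and the maxima of $|h|$ on spheres satisfy
\begin{align}
\limsup_{r\to\infty}\ e^{-r}\int_S|h(\gamma_\theta(r))|\,\ddd m(\theta)
&\geq\frac{n-1}{2n}\,\mu,\label{4.3}\\
\limsup_{r\to\infty}\ e^{-r}\max_{\theta\in S}|h(\gamma_\theta(r))|
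&\geq\frac{\mu}{2}.\label{4.4}
\end{align}

(c) For $\kappa\geq0$ the set
\begin{equation}\label{4.5}
S_\kappa:=\Big\{\theta\in S\ \Big|\
\liminf_{r\to\infty}\frac{\log\ell(r,\theta)}{r}\leq\kappa\Big\}
\end{equation}
has Hausdorff dimension at most $(n-1)\kappa$. For almost every $\theta$ the
lower limit in \eqref{4.5} is at least $1$.
\end{theorem}

{\it Proof.}
Apply chapter \ref{s3} to the metric of theorem \ref{t2.1}. By \eqref{2.2} the
$\hat g$-length of $\gamma_\theta|_{[0,r]}$ is at most $\ell(r,\theta)$. Hence
\begin{equation}\label{4.6}
\ell(r,\theta)\leq\rho\quad\Longrightarrow\quad\theta\in S(r,\rho).
\end{equation}

(a) This is \eqref{4.6} combined with \eqref{3.3}.

(b) By (a),
\begin{equation}\label{4.7}
\int_S\ell(r,\theta)\,\ddd m(\theta)
\geq\sinh r\int_0^1(1-\delta^{n-1})\,\ddd\delta=\frac{n-1}{n}\sinh r.
\end{equation}
Suppose that the integral in \eqref{4.3} is at most $be^r$ for all large $r$.
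Then by \eqref{4.1} the left hand side of \eqref{4.7} is at most
$be^r/\mu+O(r)$. This forces $b\geq\mu(n-1)/2n$.

Part (a) for $\delta<1$ also shows $\max_\theta\ell(r,\theta)\geq\sinh r$.
From this \eqref{4.4} follows in the same way.

(c) Fix $\kappa'>\kappa$ and put $\rho_k:=e^{\kappa'(k+1)}$.
If $\theta\in S_\kappa$, then $\ell(r,\theta)\leq e^{\kappa'r}$ for arbitrarily
large $r$. As $\ell$ increases with $r$, we get $\ell(k,\theta)\leq\rho_k$ for
infinitely many integers $k$. So by \eqref{4.6}
\[
S_\kappa\subset\bigcup_{k\geq k_0}S(k,\rho_k)\qquad\mbox{for every }k_0\geq3.
\]
Cover each $S(k,\rho_k)$ as in lemma \ref{t3.1} (b). The sum of the $d$-th
powers of the diameters of all the sets used is at most
\[
\sum_{k\geq k_0}Ae^{(n-1)\kappa'(k+1)}\left(\frac{2}{\sinh(k-2)}\right)^d.
\]
For $d>(n-1)\kappa'$ this tends to $0$ as $k_0\to\infty$. So $S_\kappa$ has
dimension at most $(n-1)\kappa'$, and we let $\kappa'\to\kappa$.

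In particular $m(S_\kappa)=0$ for $\kappa<1$. Taking the union over a sequence
$\kappa\to1$ gives the last statement.
\hfill $\qed$

\begin{remarks}\label{t4.4}
(i) The rays which eventually enter and stay in a given half-space of $\HH^n$
have positive measure. So by (c), for $\kappa<1$ there is no half-space on
which $|h|=O(e^{\kappa\,\dist(o,\cdot)})$. The directions along which $h$ stays
bounded form a set of Hausdorff dimension $0$.

(ii) The proof of theorem \ref{t4.3} uses nothing about the immersion beyond
\eqref{2.2}. It says nothing against immersions whose mean curvature grows
faster than \eqref{4.2} requires. This is the case of Brander's two questions
which is left open.
\end{remarks}

\section{Lagrangian surfaces and horoballs}\label{s5}

\noindent
Efimov \cite{Ef} extended Hilbert's theorem to surfaces in $\R^3$ with
curvature $K\leq-1$. For Lagrangian surfaces of variable curvature the flat
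metric of chapter \ref{s2} is not available. A weaker growth statement
survives. It comes from the classical formula for the Jacobians of the two
Gau{\ss} maps of a surface in $\R^4$, of which we need only one.

\begin{theorem}\label{t5.1}
Let $M$ be a complete connected Lagrangian surface immersed in $\C^2$ with
$K\leq-1$. Let $\lambda(r)$ be the maximum of $|h|$ on the ball of radius $r$
around a point $o$. Then
\begin{equation}\label{5.1}
\int_0^\infty\frac{\ddd r}{1+\lambda(r)}<\infty.
\end{equation}
In particular the mean curvature cannot be $O(r\log r)$.
\end{theorem}

{\it Proof.}
Passing to the universal cover does not change $\lambda$, so we may assume that
$M$ is oriented. Identify $\C^2$ with $T_yM\otimes\C$ and write
$\alpha(X,Y)=iC_XY$. For an oriented orthonormal frame $e_1,e_2$ the line
$G:=\C\cdot(e_1+ie_2)$ does not depend on the frame. This defines a map
$G:M\to\P^1(\C)$.

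Write $C_{jkl}$ for the components of $C$. Modulo $G$, the derivative of
$e_1+ie_2$ in the direction $e_l$ is
\[
iC_{e_l}(e_1+ie_2)\equiv i\,q_l\,(e_1-ie_2),\qquad
q_l:=\tfrac12(C_{11l}-C_{22l})+iC_{12l}.
\]
So for a suitably scaled round metric on $\P^1(\C)$, the differential of $G$
is, up to an isometry, the real linear map $e_l\mapsto q_l\in\C$. By the
Gau{\ss} equation its determinant is
\[
\tfrac12\left(C_{111}C_{122}+C_{112}C_{222}-C_{112}^2-C_{122}^2\right)
=\tfrac12K,
\]
and $|q_1|^2+|q_2|^2\leq\frac12|C|^2=\frac12|h|^2+|K|$. Hence its smaller
singular value is at least
\[
\frac{|K|}{\sqrt{2|h|^2+4|K|}}\geq\frac{1}{\sqrt{2|h|^2+4}}
\geq\frac{1}{2(1+|h|)}.
\]

Suppose that the integral \eqref{5.1} diverges. Then every divergent path in
$M$ has infinite length for the pullback of the round metric. So this pullback
is complete, and $G$ is a covering. Thus $M$ is a sphere, which contradicts
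$K<0$ by the Gau{\ss}--Bonnet theorem.
\hfill $\qed$

\bigskip
The following example is a Lagrangian version of the pseudosphere. It is an
instance of the well known construction which multiplies a Legendrian
submanifold of the sphere by a plane curve, cf. \cite{Ch}\cite{RU}.

\begin{example}\label{t5.2}
Let $k_1,...,k_n\in\R^{n-1}$ be the vertices of a regular simplex, scaled so
that $\sum_ak_a=0$ and $\frac1n\sum_a\langle k_a,t\rangle^2=|t|^2$.
For $s<0$ choose $\varphi(s)$ with $\varphi'=\sqrt{e^{-2s}-1}$, and define
$F:(-\infty,0)\times\R^{n-1}\to\C^n$ by
\begin{equation}\label{5.2}
F(s,t):=\frac{e^{s+i\varphi(s)}}{\sqrt n}
\left(e^{i\langle k_1,t\rangle},...,e^{i\langle k_n,t\rangle}\right).
\end{equation}
The Hermitian Gram matrix of the partial derivatives of $F$ is the real
diagonal matrix with entries $1,e^{2s},...,e^{2s}$. So $F$ is a Lagrangian
immersion which induces the metric $\ddd s^2+e^{2s}|\ddd t|^2$ of a horoball.

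Consequently every bounded domain of $\HH^n$ has a Lagrangian isometric
immersion into $\C^n$. The map $F$ is periodic in $t$ with respect to a lattice
of rank $n-1$, so it also descends to a cusp with fundamental group $\Z^{n-1}$.
Thus ends with infinite abelian fundamental group do occur in theorem
\ref{t4.2}, and theorem \ref{t4.1} fails without completeness.
\end{example}

\end{document}
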